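\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}

\newcommand{\og}{\overline{g}}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\lv}{\lvert}
\newcommand{\rv}{\rvert}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\J}{\mathrm{J}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Quasi-Einstein Scales and Parallel Tractors]{Quasi-Einstein scales and parallel tractors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
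\begin{abstract}
We give a short proof of Case's theorem that the quasi-Einstein scales of a smooth conformal measure space are described by parallel tractors.  The proof uses no prolongation, no Bianchi identity, and no formula for the conformal change of a weighted curvature.  It also gives a version of the correspondence for the excluded dimensional parameter $m=-n$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A smooth metric measure space consists of a Riemannian manifold $(M^n,g)$ and a measure $v^m\dvol_g$, where $v$ is a positive function and $m$ is a real parameter.  The part of the Ricci curvature is played by the Bakry-\'Emery Ricci tensor~\cite{BakryEmery1985}
\[ \Ric_\phi^m = \Ric - mv^{-1}\nabla^2v , \]
and the space is called quasi-Einstein when this tensor is a constant multiple of $g$.  Rescaling $(g,v)$ to $(e^{2s}g,e^sv)$ gives a notion of conformal equivalence~\cite{Case2010a}, and one can ask which members of an equivalence class are quasi-Einstein.

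When $m=0$ this is the search for Einstein metrics in a conformal class, and these are given by parallel sections of the standard tractor bundle $\bT$; see Bailey, Eastwood and Gover~\cite{Bailey1994}.  Case~\cite{Case2011t} extended this description to all but three real values of $m$, and applied it in~\cite{Case2011o} to find obstructions to the existence of quasi-Einstein metrics.  Our aim is to give a simpler proof of his result, which reads as follows in the terminology recalled below.

\begin{thm}[{\cite[Theorem~1.1]{Case2011t}}]
\label{thm:equivalence}
Suppose that $n\geq3$ and $m\in\bR\setminus\{-n,1-n,2-n\}$.  Every smooth conformal measure space $(M^n,c,v^md\nu)$ with characteristic constant $\mu$ carries a subbundle $\bT^W\subset\bT$ of codimension one, a connection $\nabla^W$ on $\bT$, and an operator $\bD^W\colon\mE[1]\to\mT$ such that:
\begin{enumerate}
\item For $u\in\mE[1]$, the equation $\nabla^W\bD^Wu=0$ holds on $M$ if and only if $u$ is a quasi-Einstein scale away from its zero set.
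\item Every $\nabla^W$-parallel section of $\bT^W$ equals $\frac{1}{m+n}\bD^Wu$ for some $u\in\mE[1]$.
\end{enumerate}
\end{thm}

We prove this for the same $\bT^W$, $\nabla^W$ and $\bD^W$ as in~\cite{Case2011t}, and we include the proof that they are well-defined.

The derivative $\nabla^W\bD^Wu$ has three components, of which the first is always zero.  Case works in an arbitrary scale.  He treats the second component using the formulae of~\cite{Case2010a} for the conformal change of the weighted curvatures, and the third by prolongation.  The latter step is the long one.  It requires a comparison of the weighted and unweighted Schouten tensors, a formula for the weighted Cotton tensor, a weighted Bianchi identity, and a formula for the divergence of the second component~\cite[Lemmas~5.1--5.3 and~5.10]{Case2011t}.

None of these computations is needed.  We first note that the conformal invariance of $\nabla^W$ and $\bD^W$ is an identity between rational functions of $m$.  For integers $m\geq2$ it is a special case of the invariance of the usual tractor operators on a warped product, so it holds for all $m$.  We are then free to compute in the scale in which $u=\pm1$, where the definitions give
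\[ \frac{1}{m+n}\nabla^W\bD^Wu = \pm\left(0,\ \frac{\Ric_\phi^m-\lambda g}{m+n-2},\ -\frac{d\lambda}{2(m+n-1)}\right) \]
for an explicit function $\lambda$.  The right-hand side displays the quasi-Einstein condition itself.  This gives the first assertion of Theorem~\ref{thm:equivalence}, and the second follows by taking one trace.

Both ingredients have precedents.  Regarding a smooth metric measure space as the base of a warped product with $m$-dimensional fiber is a guiding principle of~\cite{Case2010a,Case2011t}, and Case and Chang~\cite[Section~3]{CaseChang2016} obtain weighted invariants from the warped product by treating $m$ as a formal parameter.  Lemma~\ref{lem:invariance} applies their idea to the tractor operators.  Evaluating a scale tractor in its own scale, and reading its length as a scalar curvature, is standard when $m=0$~\cite{Bailey1994,Gover2008}; the weighted form of the length formula is in~\cite[Section~4.2]{Case2011t}.  The quasi-Einstein condition is written in terms of the weighted Schouten tensor in~\cite{Case2016,CaseKhaitan2022}.  Our contribution is the observation that these ideas suffice to prove Theorem~\ref{thm:equivalence}.

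Section~\ref{sec:tractors} and Section~\ref{sec:smms} fix notation and state the only two results which the proof quotes, both of them classical.  In Section~\ref{sec:formulation}, we define $\bT^W$, $\nabla^W$ and $\bD^W$ and establish their invariance.  In Section~\ref{sec:parallel}, we prove Theorem~\ref{thm:equivalence}.  In Section~\ref{sec:conclusion}, we add some complements, among them the case $m=-n$.

\section{Tractor Bundles}
\label{sec:tractors}

Let $c$ be a Riemannian conformal class on a manifold $M^n$, $n\geq3$.  We take $M$ to be connected; otherwise every definition and statement is to be read on each component.  A \emph{scale} is a metric $g\in c$, possibly defined only on an open subset of $M$.

A \emph{density} $\sigma\in\mE[w]$ of weight $w$ is represented in each scale by a smooth function, which is multiplied by $e^{ws}$ when $g$ is replaced by $e^{2s}g$.  Thus on the set where $u\in\mE[1]$ is nonzero there is a unique scale in which $\lv u\rv=1$, namely $u^{-2}g$.

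\begin{defn}
The \emph{standard tractor bundle} $\bT$ is identified in each scale with $\bR\oplus TM\oplus\bR$, subject to the rule
\begin{equation}
\label{eqn:tractor_law}
(\sigma,\omega,\rho)\mapsto\Bigl(e^s\sigma,\ e^{-s}(\omega+\sigma\nabla s),\ e^{-s}\bigl(\rho-g(\nabla s,\omega)-\tfrac12\lv\nabla s\rv^2\sigma\bigr)\Bigr)
\end{equation}
when $g$ is replaced by $e^{2s}g$.  Its sections are \emph{tractors}, and they form the space $\mT$.  For the space $\mT[w]$, the right-hand side of~\eqref{eqn:tractor_law} is multiplied by $e^{ws}$.
\end{defn}

Our triples are ordered as the column vectors of~\cite{Case2011t}, read from the top.  The rule~\eqref{eqn:tractor_law} preserves the \emph{tractor metric} $\lv I\rv^2=\lp I,I\rp=2\sigma\rho+\lv\omega\rv^2$, where $I=(\sigma,\omega,\rho)$.  The triple $(0,0,1)$ defines an element $X\in\mT[1]$, and $\lp I,X\rp=\sigma$.

Let $\J=\frac{R}{2(n-1)}$, where $R$ is the scalar curvature, and let $P=\frac{1}{n-2}(\Ric-\J g)$ be the Schouten tensor.  We write $P(x)$ for the vector dual to $P(x,\cdot)$.

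\begin{prop}[\cite{Bailey1994}]
\label{prop:beg}
On any conformal manifold of dimension $n\geq3$, the formulae
\begin{align*}
\nabla_x^{\bT}(\sigma,\omega,\rho) & = \bigl(x\sigma-g(x,\omega),\ \nabla_x\omega+\sigma P(x)+\rho x,\ x\rho-P(x,\omega)\bigr), \\
\bD f & = \bigl(w(n+2w-2)f,\ (n+2w-2)\nabla f,\ -\Delta f-w\J f\bigr)
\end{align*}
define a connection $\nabla^{\bT}$ on $\bT$ and an operator $\bD\colon\mE[w]\to\mT[w-1]$ which do not depend on the scale.  Here $\nabla$ is the Levi-Civita connection and $\Delta=\tr\nabla^2$.
\end{prop}

\section{Smooth Metric Measure Spaces}
\label{sec:smms}

The definitions in this section are those of~\cite[Section~3]{Case2011t}.  We abbreviate
\[ N=m+n . \]

\begin{defn}
A \emph{smooth conformal measure space} $(M^n,c,v^md\nu)$ \emph{with characteristic constant $\mu$} is a conformal manifold together with a positive density $v\in\mE[1]$ and numbers $m,\mu\in\bR$.  Each scale $g$ gives a smooth metric measure space $(M^n,g,v^m\dvol_g)$, whose \emph{weighted Laplacian}, \emph{Bakry-\'Emery Ricci tensor} and \emph{weighted scalar curvature} are
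\begin{align*}
\Delta_\phi f & = \Delta f+mv^{-1}g(\nabla v,\nabla f), \\
\Ric_\phi^m & = \Ric-mv^{-1}\nabla^2v, \\
R_\phi^m & = R-2mv^{-1}\Delta v-m(m-1)v^{-2}\lv\nabla v\rv^2 .
\end{align*}
The subscript refers to the customary notation $e^{-\phi}=v^m$.
\end{defn}

\begin{defn}
\label{defn:qe}
A density $u\in\mE[1]$ is a \emph{quasi-Einstein scale} (away from its zero set) if there is a constant $\lambda$ such that
\begin{equation}
\label{eqn:qe}
\Ric_\phi^m=\lambda g, \qquad R_\phi^m+m\mu v^{-2}=N\lambda
\end{equation}
on $\{u\not=0\}$, in the scale $\lv u\rv=1$.
\end{defn}

The first equation of~\eqref{eqn:qe} says that the rescaled space is quasi-Einstein, and the second that its characteristic constant is $\mu$.  No assumption is made on the sign of $u$ or on its zero set.

The second result we quote is the standard description of a warped product.

\begin{prop}[{\cite[Chapter~7]{ONeill}; see also~\cite[9.106]{Besse}}]
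\label{prop:warped}
Let $m\geq2$ be an integer, let $(F^m,h)$ satisfy $\Ric_h=\mu h$, and equip $M\times F$ with $\og=g\oplus v^2h$.  Then
\[ \overline{\Ric}=\Ric_\phi^m\oplus\bigl(\mu-v\Delta v-(m-1)\lv\nabla v\rv^2\bigr)h, \qquad \overline{R}=R_\phi^m+m\mu v^{-2} . \]
Moreover, if a function $f$ and vector fields $x,\omega$ on $M$ are identified with their lifts to $M\times F$, then $\overline{\nabla}f=\nabla f$, $\overline{\Delta}f=\Delta_\phi f$, and $\overline{\nabla}_x\omega=\nabla_x\omega$.
\end{prop}

\section{The $W$-Tractor Connection}
\label{sec:formulation}

From now on we fix a smooth conformal measure space with characteristic constant $\mu$ such that $N\not\in\{1,2\}$.  In each scale, put
\[ \J^W=\frac{R_\phi^m+m\mu v^{-2}}{2(N-1)}, \qquad P^W=\frac{\Ric_\phi^m-\J^Wg}{N-2} . \]

\begin{defn}
The \emph{$W$-tractor connection} and the \emph{$W$-tractor-$D$ operator} are given in a scale, for $(\sigma,\omega,\rho)\in\mT$ and $f\in\mE[w]$, by
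\begin{align}
\label{eqn:nablaW} \nabla_x^W(\sigma,\omega,\rho) & = \bigl(x\sigma-g(x,\omega),\ \nabla_x\omega+\sigma P^W(x)+\rho x,\ x\rho-P^W(x,\omega)\bigr), \\
\label{eqn:DW} \bD^Wf & = \bigl(w(N+2w-2)f,\ (N+2w-2)\nabla f,\ -\Delta_\phi f-w\J^Wf\bigr) .
\end{align}
A tractor $I$ is called \emph{$W$-parallel} when $\nabla^WI=0$.
\end{defn}

\begin{defn}
Let $\tilde J$ be the tractor which equals $(1,0,\tilde y)$ in the scale $v=1$, where
\[ \tilde y=\frac{\mu-\J^W}{N-2}=\frac{(m+2n-2)\mu-R}{2(N-1)(N-2)} . \]
The \emph{$W$-tractor subbundle} is $\bT^W=\tilde J^\perp$.
\end{defn}

The last expression for $\tilde y$ is the one in~\cite[Section~4.2]{Case2011t} with $v=1$, so this is Case's subbundle.  It has codimension one because $\tilde J$ has no zeros.

\begin{lem}
\label{lem:invariance}
The connection $\nabla^W$ and the operator $\bD^W\colon\mE[w]\to\mT[w-1]$ do not depend on the scale, and $\nabla^W$ preserves the tractor metric.
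\end{lem}

\begin{proof}
Fix $v$, $\mu$, two scales $g$ and $e^{2s}g$, a tractor $I$, a density $f\in\mE[w]$, and a vector $x\in T_pM$, and let $m$ vary.  We must show that the values of $\nabla_x^WI$ in the two scales are related by~\eqref{eqn:tractor_law}, and likewise, with the factor $e^{(w-1)s}$, for $\bD^Wf$ at $p$.  After multiplication by $(N-1)(N-2)$, these are polynomial identities in $m$ with coefficients in $\bR\oplus T_pM\oplus\bR$.  It is therefore enough to prove them for all integers $m\geq2$.

For such $m$, let $(F^m,h)$ have constant sectional curvature $\frac{\mu}{m-1}$, and consider the $N$-dimensional manifold $(M\times F,\og=g\oplus v^2h)$.  By Proposition~\ref{prop:warped}, $\overline{\J}=\J^W$ and $\overline{P}(x)=P^W(x)$.  By the same proposition, \eqref{eqn:nablaW} and~\eqref{eqn:DW} are then, term by term, the formulae for $\nabla_x^{\bT}$ and $\bD$ on $M\times F$ in the scale $\og$, applied to triples and functions lifted from $M$.  Replacing $g$ by $e^{2s}g$ replaces $v$ by $e^sv$, and hence $\og$ by $e^{2s}\og$.  Since $\overline{\nabla}s=\nabla s$, the rule~\eqref{eqn:tractor_law} on $M\times F$ agrees on lifted triples with the rule~\eqref{eqn:tractor_law} on $M$.  The required identities thus follow from Proposition~\ref{prop:beg} applied to $(M\times F,[\og])$.

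Finally, for any $m$, pair~\eqref{eqn:nablaW} with $I=(\sigma,\omega,\rho)$.  The terms $\rho\,g(x,\omega)$ and $\sigma P^W(x,\omega)$ each occur once with either sign, which leaves $\lp\nabla_x^WI,I\rp=\frac12x\lv I\rv^2$.
\end{proof}

\section{$W$-Parallel Tractors}
\label{sec:parallel}

By Lemma~\ref{lem:invariance}, each part of Theorem~\ref{thm:equivalence} can be checked in the scale best suited to it.  This is $\lv u\rv=1$ for the first part and $v=1$ for the second.  We record the latter computation separately.

\begin{lem}
\label{lem:trace}
If $I$ is $W$-parallel on an open set and $u=\lp I,X\rp$, then on that set
\[ NI-\bD^Wu=mv^{-1}\lp I,\tilde J\rp X . \]
\end{lem}

\begin{proof}
Work in the scale $v=1$.  There $\tr P^W=\J^W-m\tilde y$, because
\[ (N-2)(\tr P^W+m\tilde y)=R+m\mu-N\J^W=(N-2)\J^W . \]
Write $I=(u,\omega,\rho)$.  The first component of $\nabla^WI=0$ gives $\omega=\nabla u$, and the trace of the second gives $\Delta u+(\J^W-m\tilde y)u+n\rho=0$.  Hence
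\[ NI-\bD^Wu=(N\rho+\Delta u+\J^Wu)X=m(\rho+\tilde yu)X=m\lp I,\tilde J\rp X . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
(1) Let $I=\frac1N\bD^Wu$ and $U=\{u\not=0\}$.  On $U$, use the scale $\lv u\rv=1$ and define a \emph{function} $\lambda$ by the second equation of~\eqref{eqn:qe}.  Thus $u$ is a quasi-Einstein scale exactly when $\lambda$ is constant and $\Ric_\phi^m=\lambda g$.  The definitions of $\J^W$ and $P^W$ read
\[ \J^W=\frac{N\lambda}{2(N-1)}, \qquad P^W=\frac{\Ric_\phi^m-\lambda g}{N-2}+\frac{\lambda}{2(N-1)}g . \]
As $u=\pm1$ is locally constant, \eqref{eqn:DW} and~\eqref{eqn:nablaW} give
\begin{equation}
\label{eqn:key}
I=\pm\left(1,\ 0,\ -\frac{\lambda}{2(N-1)}\right), \quad \nabla^WI=\pm\left(0,\ \frac{\Ric_\phi^m-\lambda g}{N-2},\ -\frac{d\lambda}{2(N-1)}\right) .
\end{equation}

If $u$ is a quasi-Einstein scale, then $\nabla^WI$ vanishes on $U$ by~\eqref{eqn:key}.  Being smooth on all of $M$, it vanishes on the closure $\overline{U}$.  On the open set $M\setminus\overline{U}$ we have $u\equiv0$, and so $I\equiv0$.  Hence $\nabla^WI=0$ on $M$.

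If instead $\nabla^WI=0$, then~\eqref{eqn:key} gives $\Ric_\phi^m=\lambda g$ and $\lambda=-(N-1)\lv I\rv^2$ on $U$.  Since $\nabla^W$ preserves the tractor metric, $\lv I\rv^2$ is constant on $M$.  Thus $\lambda$ is one and the same constant on all components of $U$, and $u$ is a quasi-Einstein scale.

(2) If $I$ is a $W$-parallel section of $\bT^W$, then $\lp I,\tilde J\rp=0$, and Lemma~\ref{lem:trace} gives $I=\frac1N\bD^Wu$ with $u=\lp I,X\rp$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We end with three complements, none of which was used above.  The first two recover the additional information contained in~\cite[Corollary~5.14]{Case2011t}.

\begin{remark}
\label{rk:bijection}
In the setting of Theorem~\ref{thm:equivalence}, suppose that $m\not=0$ and that $u$ is a quasi-Einstein scale.  Lemma~\ref{lem:trace} applied to $I=\frac1N\bD^Wu$ shows that $I$ is a section of $\bT^W$.  Hence $I\mapsto\lp I,X\rp$ is a bijection from the $W$-parallel sections of $\bT^W$ to the quasi-Einstein scales.  The condition $m\not=0$ is needed for this: when $m=0$, the round sphere has an $(n+2)$-dimensional space of quasi-Einstein scales, while $\bT^W$ has rank $n+1$.
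\end{remark}

\begin{remark}
We could avoid the Bianchi identity because the constancy of $\lambda$ is part of the definition of a quasi-Einstein metric.  Theorem~\ref{thm:equivalence} stays true if $\lambda$ is allowed to be a function in Definition~\ref{defn:qe}.  To see this, define $\lambda$ by the second equation of~\eqref{eqn:qe} and set $E=\Ric_\phi^m-\lambda g$.  For integers $m\geq2$, the tracefree Ricci tensor of $\og$ is $E\oplus(-\frac1m\tr E)v^2h$, and the horizontal part of the contracted Bianchi identity of $\og$ is
\[ \operatorname{div}E+mv^{-1}E(\nabla v,\cdot)+v^{-1}(\tr E)\,dv=\frac{N-2}{2}\,d\lambda . \]
Both sides are rational in $m$, so this holds whenever $N\not=0$.  As $N\not=2$, the vanishing of $E$ forces $d\lambda=0$, and then $\nabla^WI=0$ by~\eqref{eqn:key}.
\end{remark}

The third complement concerns $m=-n$.  Here $\bD^Wu$ no longer recovers $u$, but $\nabla^W$ and $\bT^W$ are defined, and the bijection of Remark~\ref{rk:bijection} survives.

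\begin{prop}
\label{prop:critical}
If $m=-n$, then $I\mapsto\lp I,X\rp$ is a bijection from the $W$-parallel sections of $\bT^W$ to the quasi-Einstein scales.
\end{prop}

\begin{proof}
For $u\in\mE[1]$, let $Lu$ be the section of $\bT^W$ which equals $(u,\nabla u,-\tilde yu)$ in the scale $v=1$.  On any open set, a $W$-parallel section of $\bT^W$ with first component $u$ must be $Lu$.  We therefore need to show that $Lu$ is $W$-parallel if and only if $u$ is a quasi-Einstein scale.

Work on $U=\{u\not=0\}$ in the scale $\lv u\rv=1$.  Since $N=0$, the equations~\eqref{eqn:qe} say that $\J^W=0$ and $P^W=-\frac\lambda2g$.  Also $\bD^Wu=\mp\J^WX$.  By Lemma~\ref{lem:trace}, a $W$-parallel tractor on $U$ with first component $u$ thus lies in $\bT^W$ if and only if $\J^W=0$.

If $u$ is a quasi-Einstein scale, then $\pm(1,0,\frac\lambda2)$ is $W$-parallel on $U$ and lies in $\bT^W$, so it equals $Lu$.  As before, $\nabla^WLu$ then vanishes on $\overline{U}$ and on $M\setminus\overline{U}$.  Conversely, if $Lu$ is $W$-parallel, then $\J^W=0$ on $U$, and~\eqref{eqn:nablaW} shows that $Lu=\pm(1,0,\rho)$ with $P^W=-\rho g$.  Hence~\eqref{eqn:qe} holds with the constant $\lambda=2\rho=\lv Lu\rv^2$.
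\end{proof}

For $m=-n$, the second component of $\nabla^WLu$ in the scale $v=1$ is
\[ \nabla^2u-\frac u2\left(\Ric-\mu g\right) . \]
Its vanishing is the equation for the warping function of an Einstein warped product with two-dimensional fiber (cf.\ \cite{HePetersenWylie2011}).  Proposition~\ref{prop:critical} therefore gives a tractor formulation of one of the cases left open in the introduction of~\cite{Case2011t}.  Our argument says nothing about $m=1-n$ or $m=2-n$, where $P^W$ is undefined.

\end{document}
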